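\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bx}{\bm{x}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vu}{\vec{u}}
\newcommand{\ov}{\overline}
\newcommand{\ovr}{\overrightarrow}
\newcommand{\eps}{\varepsilon}

\title{Quadrilateral Mutations and Unrolled Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

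\begin{abstract}
We give a short proof of Magill's theorem that mutations of quadrilateral
almost toric base diagrams for $H_b=\CP^2_1\#\ov{\CP}{}^2_b$ and
$P_b=S^2_1\times S^2_b$ are computed by mutations of recursive triples. We
unroll the boundary of a diagram onto the vertical axis and record each nodal
ray by the affine equation of its line. The entries of the triple give these
three equations, so the Picard--Lefschetz formula determines the nodal rays
and the side lengths together, for both manifolds. The numerical conditions on
a recursive triple say that it is an exceptional sequence for one bilinear
form. We also obtain a necessary and sufficient condition for a mutation to be
well-defined.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns mutations of almost toric base diagrams (ATBDs) for
$H_b:=\CP^2_1\#\ov{\CP}{}^2_b$, where $0<b<1$, and for
$P_b:=S^2_1\times S^2_b$, where $b\geq1$. We write $H$ and $P$ for the
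underlying manifolds, and $\bullet$ for either of them.

Casals--Vianna~\cite{CV} and
Cristofaro-Gardiner--Holm--Mandini--Pires~\cite{CGHMP} used such mutations to
construct ellipsoid embeddings. On the side of obstructions,
Magill--McDuff~\cite{MM} and Magill--McDuff--Weiler~\cite{MMW} generated the
perfect classes for $H$ from symmetries and from recursions on triples. Magill
matched the two constructions for one family of diagrams in~\cite{M1}, and
proved the following general result in~\cite{M2}.

\begin{mainthm}[Magill]\label{thm:A}
Every quadrilateral reached from the starting diagram of $H_b$ or $P_b$ by
well-defined mutations is in a standard form prescribed by a recursive triple,
and mutating the quadrilateral amounts to mutating the triple. One set of
formulas for the triples serves both manifolds, and these formulas agree with
the recursions that generate the perfect classes for $H$.
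\end{mainthm}

The precise statement is Theorem~\ref{thm:precise}. Our purpose is to give a
simpler proof of it, which quotes no earlier result and uses only linear
algebra. We do not reprove the applications to perfect classes and staircases,
\cite[Theorems B--D]{M2}.

The idea is to attach to a nodal ray an affine function that vanishes on it,
rather than only a direction. Straightening the three nodal corners lays the
boundary of the diagram along the vertical axis. We show that the three
functions then become
\[
p\xi+q\eta-(d-mb)\quad\text{for $H_b$},\qquad
p\xi+q\eta-(e+fb)\quad\text{for $P_b$},
\]
with coefficients taken from the three entries of the triple. A shear acts
linearly on affine functions, so their constant terms obey the same recursion
as their slopes. The side lengths are the gaps between the zeros of these
functions on the axis, and need no induction of their own.

The rest of the introduction gives the definitions and compares our argument
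with earlier work. Section~\ref{ss:unroll} treats the geometry,
Section~\ref{ss:triples} treats the triples, and Section~\ref{ss:proof} proves
Theorem~\ref{thm:A}.

\subsection{Stating the correspondence}

The definitions are those of~\cite{M2}, with the subscripts $\lambda,\mu,\rho$
replaced by $1,2,3$.

\subsubsection{Mutations of diagrams}

We use coordinates $(\xi,\eta)$ on $\R^2$. For $\vn=(q,-p)$, define
\[
M_{p,q}\vu:=\vu-\det(\vn,\vu)\,\vn,\qquad\text{so that}\qquad
M_{p,q}=\begin{pmatrix}1-pq&-q^2\\ p^2&1+pq\end{pmatrix}.
\]
Let $Q=OXVY$ be a convex quadrilateral with sides of rational slope, where $O$
is the origin and $X$, $Y$ lie on the positive $\xi$- and $\eta$-axes. We write
$\ovr{XV}$ for the primitive direction of a side and $|XV|$ for its affine
length. We always traverse the boundary clockwise, in the order $O,Y,V,X$. We
call $Q$ {\bf decorated} if each vertex $W\neq O$ has a primitive inward vector
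$\vn_W=(q,-p)$, its {\bf nodal ray}, such that $M_{p,q}$ carries the direction
of the side leaving $W$ to the direction of the side arriving at $W$.

The {\bf starting diagrams} $Q^0_{\bullet,b}$ are the following decorated
quadrilaterals.
\[
\begin{array}{c|ccc|ccc}
 &Y&V&X&\vn_Y&\vn_V&\vn_X\\ \hline
H_b&(0,1-b)&(b,1-b)&(1,0)&(1,-1)&(0,-1)&(-2,1)\\
P_b&(0,1)&(b,1)&(b,0)&(1,-1)&(-1,-1)&(-1,1)
\end{array}
\]

To {\bf mutate} at $W$, extend the nodal ray to a chord $WZ$, and suppose that
$Z$ is not a vertex. Keep the piece of $Q$ that contains $O$. Move the other
piece, with the nodal rays at its vertices, by the shear that fixes the chord
and straightens the corner at $W$. The new vertex $Z$ gets the nodal ray
$-\vn_W$. The mutation is named after $W$ and the side containing $Z$:
\[
\begin{array}{c|cccccc}
\text{name}&y&s&\ov x&\ov y&x&\ov s\\ \hline
W&Y&Y&V&V&X&X\\
\text{side containing }Z&VX&XO&XO&OY&YV&OY
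\end{array}
\]
A word $w$ in these letters acts from right to left. We say that $wQ$ is
{\bf well-defined} if each chord ends in the interior of the side named by its
letter.

\subsubsection{Mutations of triples}

For $\bx=(p,q,t)$, put
\[
d=\tfrac18(3(p+q)+t),\quad m=\tfrac18(p+q+3t),\quad
e=\tfrac14(p+q+t),\quad f=\tfrac14(p+q-t).
\]
Let $\Lambda_H$ (resp.\ $\Lambda_P$) be the lattice of $\bx\in\Z^3$ for which
$d,m$ (resp.\ $e,f$) are integers. Set
\[
\langle\bx,\bx'\rangle:=p'q-pq',\qquad S(p,q,t):=(6p-q,p,-t),\qquad
A:=\begin{pmatrix}-1&3&0\\3&-1&0\\0&0&1\end{pmatrix}.
\]
For a triple $\T=(\bx_1,\bx_2,\bx_3)$, write
$\nu_{ij}:=\langle\bx_i,\bx_j\rangle$. Its six mutations are
\begin{equation}\label{eq:mut}
\begin{aligned}
y\T&=(\bx_2,\ \nu_{12}\bx_2-\bx_1,\ \bx_3),&\qquad
\ov y\T&=(\nu_{12}\bx_1-\bx_2,\ \bx_1,\ \bx_3),\\
x\T&=(\bx_1,\ \nu_{23}\bx_2-\bx_3,\ \bx_2),&
\ov x\T&=(\bx_1,\ \bx_3,\ \nu_{23}\bx_3-\bx_2),\\
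s\T&=(\bx_2,\ \bx_3,\ S\bx_1),&
\ov s\T&=(S^{-1}\bx_3,\ \bx_1,\ \bx_2).
\end{aligned}
\end{equation}

\begin{definition}
A triple $\T\in\Lambda_\bullet^3$ is {\bf recursive}, with {\bf sign}
$\eps\in\{\pm1\}$, if
\begin{gather}
\bx_i^TA\bx_i=8\ \text{ for all }i,\qquad
\bx_i^TA\bx_j=4\nu_{ij}\ \text{ for }i<j,\label{eq:R1}\\
\nu_{12}=\eps t_3,\qquad \nu_{23}=\eps t_1,\qquad
\nu_{13}=t_1t_3-\eps t_2.\label{eq:R2}
\end{gather}
\end{definition}

The starting triples are
\[
\T_0^H:=\big((1,1,2),(2,1,-1),(4,1,1)\big),\qquad
\T_0^P:=\big((1,1,2),(3,1,0),(5,1,2)\big).
\]
We can now state the result in full. It contains \cite[Theorem 1.1.4]{M2}, the
recursiveness of the triples, and the formulas for the two sides that do not
lie on the axes.

\begin{thm}\label{thm:precise}
Let $w$ be a word such that $Q:=wQ^0_{\bullet,b}$ is well-defined, and let
$\T:=w\T_0^\bullet=(\bx_1,\bx_2,\bx_3)$. Let $\eps=(-1)^N$, where $N$ counts
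the letters $s,\ov s$ in $w$. Then $\T$ is recursive with sign $\eps$, each
$q_i$ is positive, and the following hold.
\begin{itemize}
\item[(i)] $Q$ is {\bf $\T$-standard}: with $M_i:=M_{p_i,q_i}$,
\begin{gather*}
\vn_Y=(q_1,-p_1),\qquad M_1\vn_V=(q_2,-p_2),\qquad M_2M_1\vn_X=(q_3,-p_3),\\
M_3M_2M_1=\begin{pmatrix}0&1\\-1&-6\end{pmatrix}.
\end{gather*}
\item[(ii)] $\vn_X=(p_3-6q_3,\,q_3)$, $\ovr{VY}=(-q_1^2,\,p_1q_1-1)$, and
$\ovr{XV}=(1+p_3q_3-6q_3^2,\,q_3^2)$.
\item[(iii)] Put $(d_3',m_3',e_3',f_3'):=(d_3-3q_3,\,m_3-q_3,\,e_3-2q_3,\,f_3-2q_3)$.
The affine lengths are given by
\[
\begin{array}{c|cccc}
 &q_1|OY|&q_3|OX|&\eps q_1q_2|VY|&\eps q_2q_3|XV|\\ \hline
H_b&d_1-m_1b&m_3'b-d_3'&m_3'-d_3'b&m_1-d_1b\\
P_b&e_1+f_1b&-f_3'b-e_3'&e_3'-f_3'b&e_1-f_1b
\end{array}
\]
\end{itemize}
In the notation of~\cite{M2}, this says that
$wQ^0_{\bullet,b}=Q_{\bullet,b}(w\T_0^\bullet)$.
\end{thm}

\begin{rmk}\label{rmk:agree}
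The formulas \eqref{eq:mut} do not involve $\bullet$. By \eqref{eq:R2}, the new
entries of $x\T$ and $y\T$ are $\eps t_1\bx_2-\bx_3$ and $\eps t_3\bx_2-\bx_1$.
These are the recursions of~\cite{MMW}, where the letter $t$ denotes our
$\eps t$. Also, $s^3$ applies the shift $S$ of~\cite{MM} to each entry. Hence
Theorem~\ref{thm:precise} implies all of Theorem~\ref{thm:A}.
\end{rmk}

\subsection{Comparison with earlier work}

The only earlier proof that we know is in \cite[Section 2]{M2}, and the later
paper~\cite{M3} takes the result from there. That proof first finds the
directions, by conjugating the matrices $M_{p,q}$ and using their total
product. It then finds the lengths by intersecting rays with sides. This takes
one computation for each of $x,y,s$, with different formulas for $H$ and $P$,
and rests on a list of polynomial identities, several of them from~\cite{M1}.
The conditions \eqref{eq:R1} and \eqref{eq:R2} are checked one mutation at a
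time.

We keep the conjugation argument and the total product from~\cite{M2}, but
apply them to affine maps. This removes the intersection computations. The
identities are replaced by two cross products, and \eqref{eq:R2} turns out to
follow from \eqref{eq:R1}. The expression of $|OX|$ as the perimeter minus
$(d_3-m_3b)/q_3$, which the unrolling explains, appears in~\cite{M3}.

The tools themselves are standard. Unrolling is the developing map of the
integral affine structure along the boundary; see~\cite{Sym,Evans}.
Exceptional sequences, their mutations and the Serre operator come from the
theory of helices~\cite{BP}, and were formalized for lattices in~\cite{Kuz}.
Their relation to Hurwitz moves of vanishing cycles is developed
in~\cite{Seidel} and, for torus fibrations, in~\cite{HT}. The matrix $A$ and
its invariance under the recursions are due to~\cite{MM}. Our contribution is
to recognize the triples of~\cite{M2} in these terms.

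\section{ATF Mutations from Affine Functions}

In this section we prove Theorem~\ref{thm:precise}. The first two subsections
are independent of each other, and neither involves $b$.

\subsection{Unrolling a Quadrilateral}\label{ss:unroll}

To an affine function $\ell=p\xi+q\eta-a$ we attach the vector
$\vn(\ell):=(q,-p)$, so that the linear part of $\ell$ is
$\det(\vn(\ell),\cdot\,)$. We also attach the affine shear
\[
T_\ell(z):=z-\ell(z)\,\vn(\ell).
\]
It fixes the line $\ell=0$ pointwise and has linear part $M_{p,q}$. For two
functions we write $\langle\ell,\ell'\rangle:=p'q-pq'$, as for vectors. An
affine map $F$ of determinant one acts on functions by
$F\ell:=\ell\circ F^{-1}$, and $\vn(F\ell)$ is the image of $\vn(\ell)$ under
the linear part of $F$. Therefore
\begin{equation}\label{eq:PL}
T_{-\ell}=T_\ell,\qquad T_{F\ell}=FT_\ell F^{-1},\qquad
T_\ell^{\pm1}\ell'=\ell'\pm\langle\ell,\ell'\rangle\,\ell .
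\end{equation}
The last equation is the Picard--Lefschetz formula. It holds because
$\ell'\big(z\pm\ell(z)\vn(\ell)\big)=\ell'(z)\pm(p'q-q'p)\,\ell(z)$.

Let $Q$ be a decorated quadrilateral. Write $(W_1,W_2,W_3):=(Y,V,X)$, and let
$\sigma_0,\dots,\sigma_3$ be the sides $OY,YV,VX,XO$. Let $\ell_i$ be the affine
function that vanishes at $W_i$ and has $\vn(\ell_i)=\vn_{W_i}$. Put
\[
T_i:=T_{\ell_i},\qquad D_0:=\mathrm{id},\qquad D_k:=T_1\cdots T_k,\qquad
g_i:=D_{i-1}\ell_i=D_i\ell_i .
\]
We call $g_1,g_2,g_3$ the {\bf unrolled functions} of $Q$. By \eqref{eq:PL},
\begin{equation}\label{eq:D}
D_i=T_{g_i}D_{i-1}.
\end{equation}
Finally, let $h_0:=0$ and $h_{k+1}:=h_k+|\sigma_k|$. The first lemma reads
these lengths from the $g_i$.

\begin{lemma}\label{lem:unroll}
The map $D_k$ carries $\sigma_k$ onto the segment from $(0,h_k)$ to
$(0,h_{k+1})$. In particular, $D_3(O)=(0,h_4)$. If $g_i=p_i\xi+q_i\eta-a_i$,
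then $q_i>0$ and $h_i=a_i/q_i$.
\end{lemma}

\begin{proof}
The shear $T_k$ fixes $W_k$, preserves affine length, and turns $\sigma_k$ into
the straight continuation of $\sigma_{k-1}$. The first claim follows by
induction on $k$. Thus $g_i$ vanishes at $D_iW_i=(0,h_i)$. The nodal ray points
inward, that is, to the right of $\sigma_i$. Hence its image $(q_i,-p_i)$
points to the right of the upward axis, and $q_i>0$.
\end{proof}

The second lemma is the whole inductive step.

\begin{lemma}\label{lem:mut}
Let $w$ be one of the six letters, and suppose that $wQ$ is well-defined. Then
$wQ$ is decorated and has the same map $D_3$ as $Q$. Its unrolled functions are
given by \eqref{eq:mut}, with $g_i$ in place of $\bx_i$ and the operator
$g\mapsto-D_3g$ in place of $S$.
\end{lemma}

\begin{proof}
Suppose that the chord runs from $W_i$ to $Z\in\sigma_k$. If $w=y,s,\ov x$, the
moving piece contains the side leaving $W_i$, so it moves by $T_i$. Otherwise
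it contains the side arriving at $W_i$, and it moves by $T_i^{-1}$. In both
cases the linear part of $T_i$ carries the direction $\vu$ of the new side
leaving $Z$ to that of the new side arriving at $Z$. The determinant of the
arriving and leaving directions is $-\det(\vn_{W_i},\vu)^2<0$, so the corner at
$Z$ is convex. The other corners are unchanged or are moved by a shear. Hence
$wQ$ is decorated.

The function at $Z$ is $-\ell_i$, and the function at a moved vertex $W_j$ is
$T_i^{\pm1}\ell_j$. This gives the second column of the table below, in which
primes refer to $wQ$. By \eqref{eq:PL}, the new shears are $T_i$ at $Z$ and
$T_i^{\pm1}T_jT_i^{\mp1}$ at a moved vertex. Multiplying them gives the third
column, and $g_j'=D_j'\ell_j'$ gives the fourth.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
w&(\ell_1',\ell_2',\ell_3')&(D_1',D_2',D_3')&(g_1',g_2',g_3')\\ \hline
y&(T_1\ell_2,\,-\ell_1,\,\ell_3)&(D_2T_1^{-1},\,D_2,\,D_3)
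 &(g_2,\,-D_2\ell_1,\,g_3)\\
s&(T_1\ell_2,\,T_1\ell_3,\,-\ell_1)&(D_2T_1^{-1},\,D_3T_1^{-1},\,D_3)
 &(g_2,\,g_3,\,-D_3\ell_1)\\
\ov x&(\ell_1,\,T_2\ell_3,\,-\ell_2)&(D_1,\,D_3T_2^{-1},\,D_3)
 &(g_1,\,g_3,\,-D_3\ell_2)\\
\ov y&(-\ell_2,\,T_2^{-1}\ell_1,\,\ell_3)&(T_2,\,D_2,\,D_3)
 &(-D_0\ell_2,\,g_1,\,g_3)\\
x&(\ell_1,\,-\ell_3,\,T_3^{-1}\ell_2)&(D_1,\,D_1T_3,\,D_3)
 &(g_1,\,-D_1\ell_3,\,g_2)\\
\ov s&(-\ell_3,\,T_3^{-1}\ell_1,\,T_3^{-1}\ell_2)&(T_3,\,D_1T_3,\,D_3)
 &(-D_0\ell_3,\,g_1,\,g_2)
\end{array}
\]
So each mutation deletes $g_i$ and inserts $-D_k\ell_i$. By \eqref{eq:D} and
\eqref{eq:PL}, for $j=1,2$ we have
\begin{equation}\label{eq:new}
\begin{aligned}
-D_{j+1}\ell_j&=-T_{g_{j+1}}g_j=\langle g_j,g_{j+1}\rangle\,g_{j+1}-g_j,\\
-D_{j-1}\ell_{j+1}&=-T_{g_j}^{-1}g_{j+1}=\langle g_j,g_{j+1}\rangle\,g_j-g_{j+1}.
\end{aligned}
\end{equation}
These are the formulas for $y,\ov x$ and for $\ov y,x$. The formulas for $s$
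and $\ov s$ follow from $\ell_1=g_1$ and $\ell_3=D_3^{-1}g_3$.
\end{proof}

\subsection{Exceptional Triples}\label{ss:triples}

We now turn to the triples. Define a bilinear form on $\R^3$ by
\[
8\chi(\bx,\bx'):=\bx^TA\bx'+4\langle\bx,\bx'\rangle=8qp'-(p+q)(p'+q')+tt'.
\]
Its matrix has determinant $1/64$. The two expressions give, respectively,
\begin{equation}\label{eq:chi}
\chi(\bx,\bx')-\chi(\bx',\bx)=\langle\bx,\bx'\rangle,\qquad
\chi(S\bx,\bx')=-\chi(\bx',\bx).
\end{equation}
Condition \eqref{eq:R1} says exactly that $\T$ is {\bf exceptional}, meaning
that $\chi(\bx_i,\bx_i)=1$ for all $i$ and $\chi(\bx_j,\bx_i)=0$ for $i<j$. The
Gram matrix of an exceptional triple is unitriangular, so
\[
\det(\bx_1,\bx_2,\bx_3)=-8\eps\qquad\text{for some }\eps\in\{\pm1\}.
\]
We call this $\eps$ its sign. Part (iii) below shows that the two uses of this
word agree.

\begin{lemma}\label{lem:exc}
Let $\T\in\Lambda_\bullet^3$ be exceptional with sign $\eps$.
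\begin{itemize}
\item[(i)] We have
\[
\bx_1\times\bx_2=\eps\,(p_3-7q_3,\ p_3+q_3,\ -t_3),\qquad
\bx_2\times\bx_3=\eps\,(p_1+q_1,\ q_1-7p_1,\ -t_1).
\]
\item[(ii)] Each mutation of $\T$ is an exceptional triple in
$\Lambda_\bullet^3$. The mutations $s,\ov s$ reverse the sign, and the other
four preserve it.
\item[(iii)] $\T$ is recursive with sign $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
For all $\bm z\in\R^3$,
\begin{equation}\label{eq:dual}
\det(\bx_1,\bx_2,\bm z)=-8\eps\,\chi(\bx_3,\bm z),\qquad
\det(\bm z,\bx_2,\bx_3)=-8\eps\,\chi(\bm z,\bx_1),
\end{equation}
because both equations hold on the basis $\bx_1,\bx_2,\bx_3$. Comparing
coefficients gives (i).

For (ii), note that $S$ replaces $(d,m,e,f)$ by $(3p-d,\,p-m,\,2p-e,\,2p-f)$.
So $S$ restricts to an automorphism of $\Lambda_\bullet$, and all mutations
stay in $\Lambda_\bullet^3$. Each of $x,y,\ov x,\ov y$ replaces two adjacent
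entries $(\bx,\bx')$ by $(\bx',\nu\bx'-\bx)$ or by $(\nu\bx-\bx',\bx)$, where
$\nu=\langle\bx,\bx'\rangle=\chi(\bx,\bx')$. The value of $\chi$ on the new
entry paired with itself is $\nu^2-\nu^2+1=1$, and
\[
\chi(\nu\bx'-\bx,\bx')=0=\chi(\bx,\nu\bx-\bx').
\]
The conditions involving the remaining entry persist by linearity, and the
determinant is unchanged. Next, applying \eqref{eq:chi} twice shows that $S$
preserves $\chi$. Since $\chi(S\bx_1,\bx_j)=-\chi(\bx_j,\bx_1)$ and
$\chi(\bx_j,S^{-1}\bx_3)=-\chi(\bx_3,\bx_j)$, the triples $s\T$ and $\ov s\T$
are exceptional. By \eqref{eq:dual},
$\det(\bx_2,\bx_3,S\bx_1)=-8\eps\chi(S\bx_1,\bx_1)=8\eps$. Thus $s$ reverses the
sign, and so does its inverse $\ov s$.

For (iii), the last coordinates in (i) give $\nu_{12}=\eps t_3$ and
$\nu_{23}=\eps t_1$. The second of these, applied to $y\T$, reads
$\eps t_2=\langle\eps t_3\bx_2-\bx_1,\bx_3\rangle=t_1t_3-\nu_{13}$.
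\end{proof}

\subsection{From Triples to Quadrilaterals}\label{ss:proof}

The manifold and its symplectic form enter through two constants,
\[
(\kappa,\tau):=\Big(\frac{3-b}{8},\frac{1-3b}{8}\Big)\ \text{ for }H_b,\qquad
(\kappa,\tau):=\Big(\frac{1+b}{4},\frac{1-b}{4}\Big)\ \text{ for }P_b.
\]
Define linear forms $a(\bx):=\kappa(p+q)+\tau t$ and
$c(\bx):=\tau(p+q)+\kappa t$. Then
\begin{equation}\label{eq:ac}
(a,c)=(d-mb,\ m-db)\ \text{ for }H_b,\qquad
(a,c)=(e+fb,\ e-fb)\ \text{ for }P_b.
\end{equation}
Set
\[
L_{\bx}:=p\xi+q\eta-a(\bx),\qquad
\Phi(\xi,\eta):=(\eta,\ 8\kappa-\xi-6\eta).
\]
Since $a(S\bx)=8\kappa p-a(\bx)$, we have $L_{S\bx}\circ\Phi=-L_{\bx}$. In
other words,
\begin{equation}\label{eq:shift}
-\Phi L_{\bx}=L_{S\bx}.
\end{equation}

\begin{prop}\label{prop:main}
If $wQ^0_{\bullet,b}$ is well-defined and $w\T_0^\bullet=(\bx_1,\bx_2,\bx_3)$,
then $wQ^0_{\bullet,b}$ has $D_3=\Phi$ and $g_i=L_{\bx_i}$ for $i=1,2,3$.
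\end{prop}

\begin{proof}
The map $\bx\mapsto L_{\bx}$ is linear, preserves $\langle\,,\rangle$, and
satisfies \eqref{eq:shift}. By Lemma~\ref{lem:mut}, it is therefore enough to
treat the empty word. There we compute as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
 &H_b&P_b\\ \hline
\ell_1=g_1&\xi+\eta-(1-b)&\xi+\eta-1\\
\ell_2&\xi-b&\xi-\eta+1-b\\
\ell_3&1-\xi-2\eta&b-\xi-\eta\\
g_2&\ell_2+\ell_1=2\xi+\eta-1&\ell_2+2\ell_1=3\xi+\eta-(1+b)\\
g_3&\ell_3+2\ell_2+3\ell_1=4\xi+\eta-(2-b)
   &\ell_3+2\ell_2+4\ell_1=5\xi+\eta-(2+b)\\
T_2T_3&(2-\xi-4\eta,\ 1-b-\eta)&(1+2b-\xi-4\eta,\ 1-\eta)\\
D_3&(\eta,\ 3-b-\xi-6\eta)&(\eta,\ 2+2b-\xi-6\eta)
\end{array}
\]
The entries of $\T_0^H$ have $(d,m)=(1,1),(1,0),(2,1)$, and those of $\T_0^P$
have $(e,f)=(1,0),(1,1),(2,1)$. So $g_i=L_{\bx_i}$ by \eqref{eq:ac}, and
$D_3=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
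The Gram matrices of $\chi$ on $\T_0^H$ and $\T_0^P$ are
\[
\begin{pmatrix}1&1&3\\0&1&2\\0&0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&2&4\\0&1&2\\0&0&1\end{pmatrix},
\]
and both triples have determinant $-8$. By Lemma~\ref{lem:exc}, $\T$ is
exceptional and recursive with sign $\eps=(-1)^N$. By
Proposition~\ref{prop:main}, $Q$ has $g_i=L_{\bx_i}$ and $D_3=\Phi$.

By \eqref{eq:D}, the linear part of $D_k$ is $M_k\cdots M_1$. So (i) is the
linear part of the equations $D_{i-1}\ell_i=g_i$ and $D_3=\Phi$.

For (ii), the equation $\Phi\ell_3=g_3$ gives $\vn_X=(p_3-6q_3,q_3)$. The
condition that $Q$ is decorated at $Y$ and at $X$ gives
$\ovr{YV}=(0,1)+q_1\vn_Y$ and $\ovr{XV}=(1,0)+q_3\vn_X$.

For (iii), write $a_i:=a(\bx_i)$. By Lemma~\ref{lem:unroll}, we have $q_i>0$,
$h_i=a_i/q_i$ and $h_4=8\kappa$. The side lengths are the differences
$h_{k+1}-h_k$. Hence
\[
q_1|OY|=a_1,\qquad q_3|OX|=8\kappa q_3-a_3,
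\]
and, by Lemma~\ref{lem:exc}(i),
\begin{align*}
q_1q_2|VY|&=q_1a_2-q_2a_1=\kappa\nu_{12}+\tau(q_1t_2-q_2t_1)
 =\eps\big(c(\bx_3)-8\tau q_3\big),\\
q_2q_3|XV|&=q_2a_3-q_3a_2=\kappa\nu_{23}+\tau(q_2t_3-q_3t_2)
 =\eps\,c(\bx_1).
\end{align*}
Substituting \eqref{eq:ac} and the values of $\kappa,\tau$ gives the table in
(iii).
\end{proof}

By Remark~\ref{rmk:agree}, this completes the proof of Theorem~\ref{thm:A}. The
same argument also decides when a mutation is well-defined. The corollary below
is one test for all six letters; compare the separate criteria in
\cite[Section 3.3]{M2}.

\begin{cor}\label{cor:defined}
Let $Q$ and $\T$ be as in Theorem~\ref{thm:precise}. Let $v$ be one of the six
letters, and write $v\T=(\bx_1',\bx_2',\bx_3')$. Then $vQ$ is well-defined if
and only if $q_1',q_2',q_3'>0$ and
\[
0<\frac{a(\bx_1')}{q_1'}<\frac{a(\bx_2')}{q_2'}<\frac{a(\bx_3')}{q_3'}<8\kappa .
\]
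\end{cor}

\begin{proof}
Necessity follows from Lemma~\ref{lem:unroll} and Proposition~\ref{prop:main}.
For the converse, let $W_i$ and $\sigma_k$ be the vertex and the side named by
$v$. By \eqref{eq:new} and \eqref{eq:shift}, the new entry $\bx'$ of $v\T$ has
$L_{\bx'}=-D_k\ell_i$, whether or not $vQ$ is well-defined. The other two
entries come from $\T$. From their positions in \eqref{eq:mut}, the
inequalities force $L_{\bx'}$ to have a single zero $(0,h)$ on the axis, with
$h_k<h<h_{k+1}$. So the line $\ell_i=0$ crosses the interior of $\sigma_k$. By
convexity, the chord from $W_i$ ends there.
\end{proof}

\begin{example}
The triple $x\T_0^H=((1,1,2),(0,1,-3),(2,1,-1))$ has ratios $a/q$ equal to
$1-b$, $b$ and $1$. Thus $xQ^0_{H,b}$ is well-defined exactly when $b>1/2$. Its
sides, clockwise from $O$, then have affine lengths $1-b$, $2b-1$, $1-b$ and
$2-b$.
\end{example}

\end{document}
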